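\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\TS}{\mathsf{T}}
\newcommand{\Spec}{\mathsf{S}}
\newcommand{\Das}{\mathcal{D}_{\mathrm{as}}}
\newcommand{\Dsp}{\mathcal{D}_{\mathrm{sp}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Reach}{Reach}

\title[Distributed synthesis modulo bisimulation]{Distributed synthesis
  modulo bisimulation\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

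\begin{document}

\begin{abstract}
A finite transition system may be read as a specification of the joint
behaviour of several processes. The synthesis problem asks whether this
behaviour is that of a synchronous product, or of an asynchronous
automaton, over a given distribution of the actions. The problem is
solved when behaviours are compared up to isomorphism or up to language
equivalence. Castellani, Mukund, and Thiagarajan raised it for
bisimilarity in 1999 and solved it for deterministic implementations.
The general case was left open.

We prove that synthesis modulo bisimulation is undecidable for both
models. Three processes and a fixed alphabet suffice, and it does not
matter whether implementations are required to be finite. For
asynchronous automata the proof is a reduction from the coverability of
a frame by a universal product frame. For synchronous products the
result extends to every equivalence between failure equivalence and
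bisimilarity.

It follows that the size of a smallest implementation has no computable
bound. We also exhibit finite specifications that have only infinite
implementations, and we show that synthesis of a synchronous product of
two processes is decidable.
\end{abstract}

\maketitle

\section{Introduction}

A concurrent system is often easier to describe as a whole than one
process at a time. Suppose that we are given such a description, in the
form of a finite transition system, and that we are told which processes
take part in each action. The \emph{synthesis problem} asks whether the
processes can be programmed so that together they behave as described.
Two models of interaction are standard. In a \emph{synchronous product},
the participants of an action perform it together but choose their next
states separately. In an \emph{asynchronous automaton}
\cite{Zielonka87}, they may also read each other's states.

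The answer depends on how behaviours are compared. Mukund's survey
\cite{Mukund02} considers isomorphism, language equivalence, and
bisimilarity. For the first two the problem is decidable in both models
\cite{Zielonka87,Morin98,CMT99}, and its complexity is studied in
\cite{HS05}. Bisimilarity is the natural choice for nondeterministic
systems: it retains their branching, yet it lets the implementation have
more states than the specification. Castellani, Mukund, and Thiagarajan
\cite{CMT99} posed the synthesis problem modulo bisimulation and solved
it under the assumption that the implementation is deterministic. The
general problem was left open there and, for both models, in
\cite{Mukund02}. We know of no later solution.

Several other forms of distributed synthesis are undecidable
\cite{PR90,SEM03,Gimbert22}. In each of them the specification allows
many behaviours, and the difficulty lies in selecting one that can be
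distributed. These results do not apply here, since a specification
modulo bisimulation prescribes every move and every choice.

In this paper we approach the problem through many-dimensional modal
logic. A bisimulation between an implementation and a minimal
specification is a $p$-morphism, and the states of an implementation are
tuples. Synthesis therefore asks whether a finite structure can be
covered by a product. Hirsch, Hodkinson, and Kurucz \cite{HHK02} proved
that it is undecidable whether a finite frame is a $p$-morphic image of
a universal $\Sfive^{3}$-product frame. Santocanale \cite{San16} carried
this result over to an embedding problem for lattices. He viewed product
frames as ultrametric spaces with distances in a powerset, associated a
lattice with each frame, and extracted a cover of the frame from an
arbitrary embedding of that lattice. We borrow his plan. Our
specification has as states the balls of a frame, and a process acts by
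removing its own coordinate from the radius.

Our main result is that \emph{synthesis modulo bisimulation is
undecidable, for asynchronous automata as well as for synchronous
products, already with three processes}. For asynchronous automata,
\emph{four actions and acyclic specifications suffice}. The theorem of
\cite{HHK02} gives undecidability when infinite implementations are
allowed. For finite ones, which are the real object of synthesis, we
enlarge the class of frames to be covered and use the word problem for
finite semigroups.

Synchronous products need a further idea, because no process can inspect
the state of another. We observe that a binary choice made during a
joint action is made by exactly one of its two participants, and that
the global behaviour does not reveal which one. Thus an implementation
holds information which the specification can constrain without
displaying it. This yields undecidability \emph{for specifications with
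a single nondeterministic choice, and for every equivalence between
failure equivalence and bisimilarity}.

Finally, we show that \emph{for synchronous products of two processes
the problem is decidable}. So is the problem for asynchronous automata
with two processes, if infinite implementations are allowed. We do not
settle the case of finite asynchronous automata with exactly two
processes.

\smallskip

Section~\ref{sec:prelim} collects what we need about transition systems,
frames, and monoids, and Section~\ref{sec:models} defines the two
models. In Section~\ref{sec:overview} we state the reductions and deduce
the undecidability results from them. The reduction for asynchronous
automata is proved in Sections~\ref{sec:frames} and~\ref{sec:finite},
and the one for synchronous products in Section~\ref{sec:products}.
Section~\ref{sec:two} deals with two processes.

\section{Transition systems, frames, and monoids}
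\label{sec:prelim}

\paragraph{\bf Transition systems.}
A \emph{transition system} over a finite alphabet $\Sigma$ consists of a
set of states, an initial state, and a binary relation $\step{a}$ on
states for each $a \in \Sigma$. We extend the notation $p \step{w} q$ to
words $w$, and write $\eps$ for the empty word. A state $p$
\emph{enables} $a$ if $p \step{a} q$ for some $q$. We let $\Reach(w)$ be
the set of states reachable from the initial state by the word $w$. A
\emph{specification} is a finite transition system.

A relation between the states of two systems is a \emph{bisimulation}
if, whenever it relates two states, each transition of either state is
matched by a transition of the other with the same label and with
related targets. We write $p \sim q$ if some bisimulation relates $p$
and $q$. Two systems are \emph{bisimilar} if their initial states are.

A pair $(w,Z)$, with $w \in \Sigma^{*}$ and $Z \subseteq \Sigma$, is a
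\emph{failure} of a system if some state in $\Reach(w)$ enables no
action in $Z$. Two systems are \emph{failure equivalent} if they have
the same failures. Bisimilar systems are failure equivalent. Readiness,
ready trace, and ready simulation equivalence are among the equivalences
that lie in between \cite{vG01}.

\bigskip

\paragraph{\bf Frames.}
Throughout the paper $A := \set{1,2,3}$. A \emph{frame} is a set with
binary relations $R_{i}$, $i \in A$. It is \emph{rooted} if all its
points can be reached from one of them, and it is an \emph{$\Sfive$
frame} if each $R_{i}$ is an equivalence relation. A map $\psi$ between
frames is a \emph{$p$-morphism} if, for each point $x$ and each $i$, it
sends the $R_{i}$-successors of $x$ onto the $R_{i}$-successors of
$\psi(x)$.

Let $X = X_{1} \times X_{2} \times X_{3}$, with each $X_{i}$ non-empty.
Following \cite{San16}, we give $X$ the ultrametric
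$\delta(x,y) := \set{i \in A \mid x_{i} \neq y_{i}}$. Putting
$x R_{i} y$ when $\delta(x,y) \subseteq \set{i}$ makes $X$ into an
$\Sfive$ frame, called a \emph{universal product frame}.

\begin{theorem}[\cite{HHK02}, relying on \cite{HH01}]
  \label{thm:HHK}
  It is undecidable whether a finite rooted $\Sfive$ frame is a
  $p$-morphic image of a universal product frame.
\end{theorem}

For a point $f$ of an $\Sfive$ frame and $\alpha \subseteq A$, the
\emph{ball} $B(f,\alpha)$ of radius $\alpha$ is the class of $f$ under
the equivalence relation generated by the $R_{i}$, $i \in \alpha$. In a
universal product frame,
$B(x,\alpha) = \set{y \mid \delta(x,y) \subseteq \alpha}$.

\begin{definition}
  A \emph{layered frame} is a frame $G$ with a \emph{root}, from which
  all points can be reached, and a function $\rad : G \to P(A)$ such
  that:
  \begin{itemize}
  \item the root has radius $A$,
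  \item $g$ has an $R_{i}$-successor if and only if $i \in \rad(g)$,
  \item $g R_{i} h$ implies $\rad(h) = \rad(g) \setminus \set{i}$.
  \end{itemize}
\end{definition}

The balls of a rooted $\Sfive$ frame $F$ form a layered frame
$\Ball(F)$. Its points are the pairs $(\alpha,B)$ with $B$ a ball of
radius $\alpha$, and its root is $(A,F)$. We put
$(\alpha,B) \, R_{i} \, (\beta,B')$ when $i \in \alpha$,
$\beta = \alpha \setminus \set{i}$, and $B' \subseteq B$. For a
universal product frame $X$, we identify the points of $\Ball(X)$ of
radius $\alpha$ with the \emph{partial tuples}, defined on
$A \setminus \alpha$. The root is then the empty tuple, and an
$R_{i}$-step extends a partial tuple by a value in $X_{i}$.

\begin{definition}
  A universal product frame $X$ \emph{covers} a layered frame $G$ if
  there is a $p$-morphism $\Ball(X) \to G$ which sends the root to the
  root.
\end{definition}

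By following paths from the roots, one sees that such a $p$-morphism
preserves radii and is surjective.

\bigskip

\paragraph{\bf Monoids.}
An \emph{instance} is a tuple $I = (\Gamma,E,u_{0},v_{0})$, where
$\Gamma$ is a finite alphabet, $E$ is a finite set of pairs of words
over $\Gamma$, and $u_{0},v_{0} \in \Gamma^{*}$. It is \emph{separable}
if there is a monoid morphism $\eta : \Gamma^{*} \to M$ such that
$\eta(u) = \eta(v)$ for all $(u,v) \in E$, while
$\eta(u_{0}) \neq \eta(v_{0})$. It is \emph{finitely separable} if $M$
can be chosen finite.

\begin{theorem}[Gurevich \cite{Gurevich66}, see also \cite{GL84}]
  \label{thm:gurevich}
  There is no decidable set of instances which contains all the finitely
  separable instances and contains only separable instances.
\end{theorem}

The theorem is usually stated for semigroups and non-empty words. The
form above follows by adjoining an identity.

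A language $K \subseteq \Gamma^{*}$ is a \emph{separator} for $I$ if
$u_{0} \notin K$, $v_{0} \in K$, and, for all $(u,v) \in E$ and
$x,y \in \Gamma^{*}$, we have $xuy \in K$ if and only if $xvy \in K$.

\begin{lemma}
  \label{lem:separator}
  An instance is separable if and only if it has a separator. It is
  finitely separable if and only if it has a regular separator.
\end{lemma}
\begin{proof}
  Given $\eta$, take $K := \eta^{-1}(\eta(v_{0}))$. Given $K$, take for
  $\eta$ the morphism onto the syntactic monoid of $K$, which is finite
  when $K$ is regular.
\end{proof}

\section{Synchronous products and asynchronous automata}
\label{sec:models}

A \emph{distribution} over $k$ processes is a tuple
$(\Sigma_{1},\ldots,\Sigma_{k})$ of finite alphabets. For an action $a$
in $\Sigma := \bigcup_{i} \Sigma_{i}$, we put
$\loc(a) := \set{i \mid a \in \Sigma_{i}}$. The action is \emph{private}
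to $i$ if $\loc(a) = \set{i}$.

\begin{definition}
  An \emph{asynchronous automaton} consists of a set $Q_{i}$ of local
  states and an initial state $q^{0}_{i} \in Q_{i}$ for each process
  $i$, together with a binary relation $\to_{a}$ on
  $\prod_{i \in \loc(a)} Q_{i}$ for each action $a$.
\end{definition}

We regard it as a transition system on $\prod_{i} Q_{i}$, with initial
state $(q^{0}_{1},\ldots,q^{0}_{k})$. Here $p \step{a} q$ holds if the
restrictions of $p$ and $q$ to $\loc(a)$ are related by $\to_{a}$, and
$p_{i} = q_{i}$ for $i \notin \loc(a)$.

\begin{definition}
  Let $P_{i}$ be a transition system over $\Sigma_{i}$, for
  $i = 1,\ldots,k$. The \emph{synchronous product} of the $P_{i}$ is the
  asynchronous automaton whose local states and initial states are those
  of the $P_{i}$, and in which $p \to_{a} q$ holds when
  $p_{i} \step{a} q_{i}$ in $P_{i}$ for each $i \in \loc(a)$.
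\end{definition}

In \cite{Mukund02} these two models are called, respectively,
synchronously communicating and loosely cooperating systems. Such a
system is \emph{finite} if each $Q_{i}$ is finite. It \emph{implements}
a specification if it is bisimilar to it. Synchronous products are
special asynchronous automata, but undecidability for either model does
not entail undecidability for the other.

Write $w|_{i}$ for the projection of a word $w$ to $\Sigma_{i}$, and
$\Reach_{i}$ for reachability in $P_{i}$. Induction on $w$ shows that in
a synchronous product
\begin{equation}
  \label{eq:box}
  \Reach(w) = \Reach_{1}(w|_{1}) \times \cdots \times \Reach_{k}(w|_{k})\,.
\end{equation}

We shall use two fixed distributions over three processes. The first is
\begin{align*}
  \Das & := (\set{a_{1},t},\ \set{a_{2},t},\ \set{a_{3},t})\,.
\end{align*}
For the second, let $\Delta_{i} := \set{0_{i},1_{i},\#_{i}}$ for
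$i = 1,2$, and put
\begin{align*}
  \Dsp & := (\Delta_{1} \cup \set{t,b,c},\ \Delta_{2} \cup \set{t,b,c},\
  \Delta_{1} \cup \Delta_{2})\,.
\end{align*}

\section{Overview and statement of the results}
\label{sec:overview}

In the statements below, an equivalence containing the word ``finite''
in parentheses holds both with and without that word.

In Section~\ref{sec:frames} we compute from each finite layered frame
$G$ an acyclic specification $\TS(G)$. The results on asynchronous
automata rest on the following reduction.

\begin{theorem}
  \label{thm:reduction}
  A finite layered frame $G$ is covered by a (finite) universal product
  frame if and only if $\TS(G)$ is implemented by a (finite)
  asynchronous automaton over $\Das$.
\end{theorem}
\begin{proof}[Proof outline]
  The action $a_{i}$ follows the relation $R_{i}$, and the action $t$
  announces the current point of $G$. Given a cover, process $i$ uses
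  $a_{i}$ to pick a value in $X_{i}$, and the three processes use $t$ to
  announce the image of the partial tuple picked so far. Conversely, in
  any implementation the outcomes of $a_{i}$ form a set $X_{i}$ that
  does not depend on the other processes. This gives a universal product
  frame, and bisimilarity gives a $p$-morphism from its balls to $G$.
\end{proof}

The coverability problem of Theorem~\ref{thm:HHK} is a special case of
the one for layered frames.

\begin{proposition}
  \label{prop:balls}
  A rooted $\Sfive$ frame $F$ is a $p$-morphic image of a universal
  product frame $X$ if and only if $X$ covers $\Ball(F)$.
\end{proposition}

These two statements and Theorem~\ref{thm:HHK} already show that it is
undecidable whether a specification is implemented by some asynchronous
automaton. To reach finite automata we prove the following in
Section~\ref{sec:finite}.

\begin{proposition}
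  \label{prop:list}
  From an instance $I$ one can compute a finite set $\mathcal{G}(I)$ of
  finite layered frames with the following property: $I$ is (finitely)
  separable if and only if some member of $\mathcal{G}(I)$ is covered by
  a (finite) universal product frame.
\end{proposition}

\begin{theorem}
  \label{thm:async}
  Consider asynchronous automata over $\Das$. There is no decidable set
  of acyclic specifications which contains all those having a finite
  implementation and contains only specifications having an
  implementation.
\end{theorem}
\begin{proof}
  Suppose that $\mathcal{S}$ is such a set. The instances $I$ such that
  $\TS(G) \in \mathcal{S}$ for some $G \in \mathcal{G}(I)$ form a
  decidable set. By Proposition~\ref{prop:list} and
  Theorem~\ref{thm:reduction}, this set contains all the finitely
  separable instances and only separable ones. This contradicts
  Theorem~\ref{thm:gurevich}.
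\end{proof}

For synchronous products, we compute in Section~\ref{sec:products} a
specification $\Spec(I)$ from each instance $I$. It is deterministic,
except that one state has two transitions labelled $t$.

\begin{theorem}
  \label{thm:reductionsp}
  For an instance $I$, the following are equivalent:
  \begin{enumerate}
  \item $I$ is (finitely) separable,
  \item $\Spec(I)$ is bisimilar to a (finite) synchronous product over
    $\Dsp$,
  \item $\Spec(I)$ is failure equivalent to a (finite) synchronous
    product over $\Dsp$.
  \end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:gurevich}, this gives at once:

\begin{theorem}
  \label{thm:sync}
  Let $\approx$ be an equivalence of transition systems which is implied
  by bisimilarity and implies failure equivalence. Consider synchronous
  products over $\Dsp$. There is no decidable set of specifications
  which contains all those $\approx$-equivalent to a finite product and
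  contains only specifications $\approx$-equivalent to a product.
\end{theorem}

We can now answer the question of \cite{CMT99,Mukund02}.

\begin{corollary}
  \label{cor:main}
  In both models, and for every number $k \geq 3$ of processes, it is
  undecidable whether a specification has a finite implementation, and
  it is undecidable whether it has an implementation. Moreover, no
  computable function of the specification bounds the size of its
  smallest finite implementation.
\end{corollary}
\begin{proof}
  For $k = 3$, a decision procedure for either problem would yield a set
  excluded by Theorem~\ref{thm:async} or Theorem~\ref{thm:sync}. For
  larger $k$, add processes which take part in none of the actions used.
  Bisimilarity of finite systems is decidable, so a computable bound
  would allow us to decide the first problem by exhaustive search.
\end{proof}

The two problems of Corollary~\ref{cor:main} are different.

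\begin{corollary}
  In both models there is a specification, over three processes, which
  has an implementation but no finite one.
\end{corollary}
\begin{proof}
  Let $I$ have $\Gamma = \set{p,q}$, $E = \set{(pq,\eps)}$,
  $u_{0} = qp$, and $v_{0} = \eps$. The bicyclic monoid shows that $I$
  is separable. It is not finitely separable, since a one-sided inverse
  in a finite monoid is two-sided. For synchronous products take
  $\Spec(I)$. For asynchronous automata take $\TS(G)$, where
  $G \in \mathcal{G}(I)$ is covered by a universal product frame.
\end{proof}

Our last results, proved in Section~\ref{sec:two}, show that the third
process cannot be removed from Theorems~\ref{thm:async}
and~\ref{thm:sync}, the latter read for bisimilarity.

\begin{theorem}
  \label{thm:twosync}
  If a specification is implemented by a synchronous product of two
  processes, then it is implemented by a finite one, of size computably
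  bounded in terms of the specification and the distribution. Hence the
  existence of such an implementation is decidable.
\end{theorem}

\begin{proposition}
  \label{prop:twoasync}
  It is decidable whether a specification is implemented by a possibly
  infinite asynchronous automaton over a given distribution with two
  processes.
\end{proposition}

\section{The transition system of a frame}
\label{sec:frames}

We first check that passing from a frame to its balls does not change
the coverability problem. A similar passage, through products of frames
of depth one, is used in \cite{HHK02} to treat logics weaker than
$\Sfive^{3}$.

\begin{proof}[Proof of Proposition~\ref{prop:balls}]
  Let $\psi : X \to F$ be a surjective $p$-morphism. Paths can be both
  pushed forward and lifted along $\psi$, so
  $\psi(B(x,\alpha)) = B(\psi(x),\alpha)$. Thus
  $(\alpha,B) \mapsto (\alpha,\psi(B))$ is a map
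  $\Ball(X) \to \Ball(F)$ which preserves the root and the relations.
  Let $i \in \alpha$ and let $B' \subseteq \psi(B)$ be a ball of radius
  $\alpha \setminus \set{i}$. Pick $x \in B$ with $\psi(x) \in B'$. Then
  $B(x,\alpha \setminus \set{i})$ is contained in $B$ and has image
  $B'$. So the map is a $p$-morphism.

  Conversely, let $\chi : \Ball(X) \to \Ball(F)$ be a $p$-morphism
  preserving the root. Balls of radius $\emptyset$ are singletons, so
  $\chi$ induces a map $\psi : X \to F$. Fix $x \in X$ and $i \in A$,
  and let $x'$ be the partial tuple obtained by deleting $x_{i}$. The
  ball $\chi(x')$ is an $R_{i}$-class of $F$. The $R_{i}$-successors of
  $x'$ in $\Ball(X)$ are the members of the $R_{i}$-class of $x$, and
  $\chi$ sends them onto the singletons contained in $\chi(x')$. Hence
  $\psi$ sends the $R_{i}$-class of $x$ onto that of $\psi(x)$, and is a
  $p$-morphism. It is surjective because $F$ is a rooted $\Sfive$ frame.
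\end{proof}

\begin{definition}
  Let $G = \set{g_{1},\ldots,g_{n}}$ be a finite layered frame. The
  states of $\TS(G)$ are the points of $G$ and new states
  $d_{1},\ldots,d_{n}$. The initial state is the root of $G$, and the
  transitions are
  \begin{align*}
    g & \step{a_{i}} h \quad \text{if } g R_{i} h\,, &
    g_{m} & \step{t} d_{m}\,, &
    d_{m} & \step{t} d_{m-1} \quad \text{if } m > 1\,.
  \end{align*}
\end{definition}

This system is acyclic. From $g_{m}$ the action $t$ can be performed
exactly $m$ times in a row, so distinct points of $G$ are not bisimilar.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
  Let $\psi : \Ball(X) \to G$ be a $p$-morphism preserving the root. Let
  $Q_{i}$ be the disjoint union of $\set{*}$, $X_{i}$, and
  $\set{d_{1},\ldots,d_{n}}$, with $*$ as initial state. We identify a
  partial tuple with the global state which has $*$ in the undefined
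  coordinates. The action $a_{i}$ takes process $i$ from $*$ to any
  element of $X_{i}$. The action $t$ takes a partial tuple $x$ to
  $(d_{m},d_{m},d_{m})$, where $\psi(x) = g_{m}$, and it takes
  $(d_{m},d_{m},d_{m})$ to $(d_{m-1},d_{m-1},d_{m-1})$ when $m > 1$.
  There are no other transitions. Relate each partial tuple $x$ to
  $\psi(x)$, and $(d_{m},d_{m},d_{m})$ to $d_{m}$. This is a
  bisimulation, because $\psi$ is a $p$-morphism. The automaton is
  finite if $X$ is.

  Conversely, consider an asynchronous automaton which implements
  $\TS(G)$. As $a_{i}$ is private to $i$, we can define
  \begin{align*}
    X_{i} & := \set{q \in Q_{i} \mid q^{0}_{i} \to_{a_{i}} q}\,.
  \end{align*}
  This set is non-empty, since the root of $G$ enables $a_{i}$, and it
  is finite if the automaton is. For a partial tuple $x$, let $q(x)$ be
  the global state with coordinate $x_{i}$ where $x$ is defined, and
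  $q^{0}_{i}$ elsewhere. It is reached by performing once each action
  $a_{i}$ with $i \notin \rad(x)$. So $q(x)$ is bisimilar to a state
  which $\TS(G)$ reaches by the same word, that is, to a point of $G$ of
  radius $\rad(x)$. There is only one point of $G$ bisimilar to $q(x)$,
  and we call it $\psi(x)$. The empty tuple is sent to the root.

  If $i \notin \rad(x)$, then neither $x$ nor $\psi(x)$ has an
  $R_{i}$-successor. If $i \in \rad(x)$, then process $i$ is in its
  initial state in $q(x)$. The $a_{i}$-successors of $q(x)$ are
  therefore exactly the states $q(y)$ with $x R_{i} y$. Since
  $q(x) \sim \psi(x)$, the points $\psi(y)$ with $x R_{i} y$ are exactly
  the $R_{i}$-successors of $\psi(x)$. Thus $\psi$ is a $p$-morphism,
  and $X$ covers $G$.
\end{proof}

\section{Covers by finite products}
\label{sec:finite}

We prove here Proposition~\ref{prop:list}. Layered frames have bounded
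depth, and this is what makes finite covers manageable: any labelling of
the partial tuples of a product, however large, collapses to a layered
frame whose size depends only on the number of labels. The idea of
expressing a semigroup presentation in three dimensions goes back to
Maddux \cite{Maddux80}.

Fix an instance $I = (\Gamma,E,u_{0},v_{0})$. Let $W$ be the finite set
consisting of $\eps$, the letters of $\Gamma$, and all the factors of
$u_{0}$, of $v_{0}$, and of the words occurring in $E$. Let $\Lambda$ be
the set of triples $(w,i,j)$ with $w \in W$ and $i,j$ distinct elements
of $A$. One should read $(w,i,j)$ as saying that coordinate $j$ is
coordinate $i$ multiplied by $w$.

\begin{definition}
  A labelling $\ell : G \to P(\Lambda)$ of a layered frame is
  \emph{admissible} if the following conditions hold.
  \begin{enumerate}
  \item[(L1)] If $g R_{k} h$ and $i,j \notin \rad(g)$, then
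    $(w,i,j) \in \ell(g)$ if and only if $(w,i,j) \in \ell(h)$.
  \item[(L2)] If $\set{i,j,k} = A$, $\rad(g) = \set{k}$, and
    $uv \in W$, then $(uv,i,j) \in \ell(g)$ if and only if some
    $R_{k}$-successor $h$ of $g$ has $(u,i,k),(v,k,j) \in \ell(h)$.
  \item[(L3)] If $\rad(g) = \set{3}$ and $(u,v) \in E$, then
    $(u,1,2) \in \ell(g)$ if and only if $(v,1,2) \in \ell(g)$.
  \item[(L4)] Some $g$ of radius $\set{2}$ has $(u_{0},1,3) \in \ell(g)$
    and $(v_{0},1,3) \notin \ell(g)$.
  \end{enumerate}
\end{definition}

Define finite sets $\Theta_{\alpha}$, by induction on the size of
$\alpha \subseteq A$, by
\begin{align*}
  \Theta_{\alpha} & := \set{\alpha} \times P(\Lambda) \times
  \prod_{i \in \alpha} P(\Theta_{\alpha \setminus \set{i}})\,,
\end{align*}
and let $N$ be the sum of their cardinalities. We let $\mathcal{G}(I)$
contain one copy of each layered frame which has at most $N$ points and
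has an admissible labelling. This set can be computed from $I$.
Proposition~\ref{prop:list} is the conjunction of the next two lemmas.

\begin{lemma}
  If $I$ is (finitely) separable, then some member of $\mathcal{G}(I)$
  is covered by a (finite) universal product frame.
\end{lemma}
\begin{proof}
  Let $\eta : \Gamma^{*} \to M$ witness separability, and put
  $X := M \times M \times M$. For a partial tuple $x$, let $\ell(x)$ be
  the set of those $(w,i,j) \in \Lambda$ such that $x_{i}$ and $x_{j}$
  are defined and $x_{j} = x_{i}\,\eta(w)$. This is an admissible
  labelling of $\Ball(X)$. Indeed, (L1) is clear, (L2) holds because
  $\eta$ is a morphism, and (L3) holds because $\eta$ respects $E$. For
  (L4), take $x_{1} = 1$ and $x_{3} = \eta(u_{0})$.

  Define $\tp(x) \in \Theta_{\rad(x)}$, by induction on the radius, by
  \begin{align*}
    \tp(x) & := \bigl(\rad(x),\ \ell(x),\
    (\set{\tp(y) \mid x R_{i} y})_{i \in \rad(x)}\bigr)\,.
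  \end{align*}
  Let $G$ be the image of $\tp$. For a point
  $g = (\alpha,\lambda,(S_{i})_{i \in \alpha})$ of $G$, declare its
  radius to be $\alpha$, its label to be $\lambda$, and its
  $R_{i}$-successors to be the members of $S_{i}$. Then $G$ is a layered
  frame with at most $N$ points, whose root is the image of the empty
  tuple. The map $\tp : \Ball(X) \to G$ is a surjective $p$-morphism
  preserving radii and labels. Conditions (L1)--(L4) pass to $G$ along
  such a map. So $G$ is isomorphic to a member of $\mathcal{G}(I)$, and
  $X$ covers it.
\end{proof}

\begin{lemma}
  If some member of $\mathcal{G}(I)$ is covered by a (finite) universal
  product frame, then $I$ is (finitely) separable.
\end{lemma}
\begin{proof}
  Let $\psi : \Ball(X) \to G$ be a $p$-morphism preserving the root, and
  let $\ell$ be an admissible labelling of $G$. Writing $(x_{i},x_{j})$
  for a partial tuple defined on $\set{i,j}$, put
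  \begin{align*}
    \rho^{ij}_{w} & := \set{(x_{i},x_{j}) \in X_{i} \times X_{j} \mid
      (w,i,j) \in \ell(\psi(x_{i},x_{j}))}\,.
  \end{align*}
  By (L1), for a full tuple $x$ we have $(w,i,j) \in \ell(\psi(x))$ if
  and only if $(x_{i},x_{j}) \in \rho^{ij}_{w}$. If $\set{i,j,k} = A$,
  then the $R_{k}$-successors of $\psi(x_{i},x_{j})$ are the images of
  the full tuples extending $(x_{i},x_{j})$. Hence (L2) gives
  \begin{equation}
    \label{eq:comp}
    \rho^{ik}_{u} ; \rho^{kj}_{v} = \rho^{ij}_{uv}
    \qquad \text{whenever $\set{i,j,k} = A$ and $uv \in W$,}
  \end{equation}
  where the semicolon denotes composition of relations, from left to
  right.

  For $w \in W$, let $h(w) := \rho^{12}_{w} ; \rho^{21}_{\eps}$, a
  binary relation on $X_{1}$. By \eqref{eq:comp},
  \begin{equation}
    \label{eq:recover}
    h(w) ; \rho^{13}_{\eps} = \rho^{12}_{w} ; \rho^{23}_{\eps}
    = \rho^{13}_{w}\,.
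  \end{equation}
  If $uv \in W$, then, using
  $\rho^{12}_{v} = \rho^{13}_{\eps} ; \rho^{32}_{v}$, we get
  \begin{align*}
    h(u) ; h(v)
    & = h(u) ; \rho^{13}_{\eps} ; \rho^{32}_{v} ; \rho^{21}_{\eps}
    = \rho^{13}_{u} ; \rho^{32}_{v} ; \rho^{21}_{\eps}
    = \rho^{12}_{uv} ; \rho^{21}_{\eps} = h(uv)\,.
  \end{align*}
  So the relations $h(w)$ generate under composition a monoid $M$ with
  identity $h(\eps)$, and $M$ is finite if $X$ is. The morphism
  $\eta : \Gamma^{*} \to M$ which sends each letter $\gamma$ to
  $h(\gamma)$ agrees with $h$ on $W$, because $W$ is closed under
  factors.

  By (L3), $\eta(u) = \eta(v)$ for $(u,v) \in E$. By (L4) and the
  surjectivity of $\psi$, we have
  $\rho^{13}_{u_{0}} \neq \rho^{13}_{v_{0}}$. Then \eqref{eq:recover}
  shows that $\eta(u_{0}) \neq \eta(v_{0})$.
\end{proof}

\section{From synchronous products to separators}
\label{sec:products}

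We prove in this section Theorem~\ref{thm:reductionsp}. In the
distribution $\Dsp$, process $3$ dictates one word to process $1$ and
another to process $2$. Neither of them learns the word of the other.
This use of partial information is familiar from \cite{PR90}, and
regular invariants of relations on words are known to be a source of
undecidability \cite{BFM23}. What has to be added is a way of making the
processes commit to a bit which the specification does not disclose.

After the dictation, processes $1$ and $2$ perform $t$ together. Each of
them then offers a subset of $\set{b,c}$, and the product offers the
intersection of the two subsets. Call a non-empty family of subsets of
$\set{b,c}$ \emph{passive} if its only member is $\set{b,c}$, and
\emph{active} otherwise. The bit will be whether a process is active.

\begin{lemma}
  \label{lem:choice}
  Let $\mathcal{U}$ and $\mathcal{V}$ be non-empty families of subsets
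  of $\set{b,c}$, and consider the sets $U \cap V$ with
  $U \in \mathcal{U}$ and $V \in \mathcal{V}$.
  \begin{enumerate}
  \item If all these sets contain $b$ and $c$, then both families are
    passive.
  \item If none of these sets is empty, one omits $b$, and one omits
    $c$, then exactly one of the families is active.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first claim is clear. For the second, some member of one of the
  families omits $b$. By symmetry we may suppose that it belongs to
  $\mathcal{U}$, which is then active. This member meets every
  $V \in \mathcal{V}$, so every such $V$ contains $c$. Consequently some
  member of $\mathcal{U}$ omits $c$. It also meets every
  $V \in \mathcal{V}$, so every such $V$ contains $b$. Thus
  $\mathcal{V}$ is passive.
\end{proof}

Fix an instance $I = (\Gamma,E,u_{0},v_{0})$, with
$\Gamma = \set{\gamma_{1},\ldots,\gamma_{m}}$. For $i = 1,2$, let
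$u \mapsto u^{(i)}$ be the injective morphism
$\Gamma^{*} \to \set{0_{i},1_{i}}^{*}$ which sends $\gamma_{j}$ to
$0_{i}^{j} 1_{i}$. Define regular languages over
$\Delta_{1} \cup \Delta_{2}$ by
\begin{align*}
  C & := \set{\gamma^{(1)} \gamma^{(2)} \mid \gamma \in \Gamma}^{*}\,, \\
  L_{0} & := \set{u_{0}^{(1)} v_{0}^{(2)} \#_{2} \#_{1}}\,, \\
  L_{1} & := \Bigl( C \cup \bigcup_{(u,v) \in E}
  C\, u^{(1)} v^{(2)}\, C \Bigr) \#_{1} \#_{2}\,.
\end{align*}
Each word of $L_{0} \cup L_{1}$ projects to a word $x^{(1)} \#_{1}$ over
$\Delta_{1}$ and to a word $y^{(2)} \#_{2}$ over $\Delta_{2}$. We say
that it \emph{dictates} the pair $(x,y)$. The word of $L_{0}$ dictates
$(u_{0},v_{0})$. The pairs dictated by $L_{1}$ are the pairs $(x,x)$ and
the pairs $(xuy,xvy)$, where $x,y \in \Gamma^{*}$ and $(u,v) \in E$.

Let $D$ be the finite deterministic transition system whose states are
the pairs of residuals $(w^{-1}L_{0},w^{-1}L_{1})$ other than
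$(\emptyset,\emptyset)$. Its initial state is $(L_{0},L_{1})$, and a
letter acts by taking residuals, whenever the result is a state. Thus
$D$ reads exactly the prefixes of the words in $L_{0} \cup L_{1}$. The
languages $L_{0}$ and $L_{1}$ are disjoint, and each of their words ends
as soon as both $\#_{1}$ and $\#_{2}$ have occurred. So the words of
$L_{0}$, and only those, lead to the state
$s_{0} := (\set{\eps},\emptyset)$. Likewise, the words of $L_{1}$ are
those leading to $s_{1} := (\emptyset,\set{\eps})$. Neither state has an
outgoing transition in $D$.

Let $H$ be the system with states $h_{0},h_{1},e_{b},e_{c},e_{bc},z$ and
transitions
\begin{align*}
  h_{0} & \step{t} e_{bc}\,, & e_{bc} & \step{b} z\,, & e_{bc} & \step{c} z\,, \\
  h_{1} & \step{t} e_{b}\,, & e_{b} & \step{b} z\,, \\
  h_{1} & \step{t} e_{c}\,, & e_{c} & \step{c} z\,.
\end{align*}

\begin{definition}
  The specification $\Spec(I)$ is obtained from the disjoint union of
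  $D$ and $H$ by identifying $s_{0}$ with $h_{0}$ and $s_{1}$ with
  $h_{1}$. Its initial state is that of $D$.
\end{definition}

In Theorem~\ref{thm:reductionsp}, (2) implies (3) because bisimilar
systems have the same failures. By Lemma~\ref{lem:separator}, the other
two implications are the next two propositions.

\begin{proposition}
  If $I$ has a separator, then $\Spec(I)$ is implemented by a
  synchronous product over $\Dsp$. If the separator is regular, then the
  product can be chosen finite.
\end{proposition}
\begin{proof}
  Let $K$ be a separator, and put $K_{1} := K$ and
  $K_{2} := \Gamma^{*} \setminus K$. For $i = 1,2$, take a complete
  deterministic automaton over $\set{0_{i},1_{i}}$ which accepts
  $\set{x^{(i)} \mid x \in K_{i}}$, choosing a finite one if $K$ is
  regular. To obtain $P_{i}$, add a copy of $H$, a transition labelled
  $\#_{i}$ from each accepting state of the automaton to $h_{1}$, and a
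  transition labelled $\#_{i}$ from each rejecting state to $h_{0}$. Let
  $P_{3} := D$.

  Each word $w$ that $D$ can read leads to a unique state $p_{w}$ of the
  product and to a unique state $s_{w}$ of $\Spec(I)$. We check that
  $p_{w} \sim s_{w}$ for all these words.

  Suppose that $w \in L_{0}$. Since $u_{0} \notin K_{1}$ and
  $v_{0} \notin K_{2}$, we have $p_{w} = (h_{0},h_{0},s_{0})$. The only
  transition from this state is labelled $t$. Its target enables exactly
  $b$ and $c$, and each of them leads to a state which enables nothing.
  So $p_{w} \sim s_{w}$.

  Suppose that $w \in L_{1}$ dictates $(x,y)$. As $K$ is a separator,
  $x \in K$ if and only if $y \in K$. So exactly one of the first two
  processes is in $h_{1}$, and the other is in $h_{0}$. There are two
  transitions from $p_{w}$, both labelled $t$. One target enables only
  $b$ and the other only $c$, after which nothing is enabled. Again
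  $p_{w} \sim s_{w}$.

  For the remaining words $w$, one of $\#_{1},\#_{2}$ has not occurred,
  so $p_{w}$ enables none of $t,b,c$. Process $i$ enables all of
  $\Delta_{i}$ until $\#_{i}$ occurs, and $D$ reads no letter of
  $\Delta_{i}$ afterwards. Hence $p_{w}$ and $s_{w}$ enable the same
  letters $a$, which lead to $p_{wa}$ and $s_{wa}$ respectively. It
  follows that the union of $\sim$ with the set of pairs
  $(p_{w},s_{w})$ is a bisimulation.
\end{proof}

\begin{proposition}
  If $\Spec(I)$ is failure equivalent to a synchronous product over
  $\Dsp$, then $I$ has a separator. If the product is finite, then the
  separator can be chosen regular.
\end{proposition}
\begin{proof}
  Let $P_{1},P_{2},P_{3}$ be the components. For a state $p$ of $P_{1}$
  or $P_{2}$, let $\mathrm{en}(p)$ be the set of actions among $b,c$
  which it enables. For $i = 1,2$ and $x \in \Gamma^{*}$, put
  \begin{align*}
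    \mathcal{U}_{i}(x) & := \set{\mathrm{en}(p) \mid
      p \in \Reach_{i}(x^{(i)} \#_{i}\, t)}\,.
  \end{align*}
  Let $K_{i}$ be the set of those $x$ for which $\mathcal{U}_{i}(x)$ has
  a member other than $\set{b,c}$. If $P_{i}$ is finite, then $K_{i}$ is
  regular, being the inverse image of a regular language under
  $x \mapsto x^{(i)}$.

  Let $w \in L_{0} \cup L_{1}$ dictate $(x,y)$. The pair
  $(wt,\emptyset)$ is a failure of $\Spec(I)$, so the set $\Reach(wt)$
  of the product is non-empty. By \eqref{eq:box}, the families
  $\mathcal{U}_{1}(x)$ and $\mathcal{U}_{2}(y)$ are non-empty. Moreover,
  the subsets of $\set{b,c}$ enabled by the states in $\Reach(wt)$ are
  exactly the sets $U \cap V$ with $U \in \mathcal{U}_{1}(x)$ and
  $V \in \mathcal{U}_{2}(y)$.

  If $w \in L_{0}$, then neither $(wt,\set{b})$ nor $(wt,\set{c})$ is a
  failure. The first part of Lemma~\ref{lem:choice} gives
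  \begin{equation}
    \label{eq:anchor}
    u_{0} \notin K_{1} \quad \text{and} \quad v_{0} \notin K_{2}\,.
  \end{equation}
  If $w \in L_{1}$, then $(wt,\set{b})$ and $(wt,\set{c})$ are failures,
  but $(wt,\set{b,c})$ is not. The second part of the lemma gives
  \begin{equation}
    \label{eq:xor}
    x \in K_{1} \quad \text{if and only if} \quad y \notin K_{2}\,.
  \end{equation}

  Applying \eqref{eq:xor} to the pairs $(x,x)$, we see that $K_{2}$ is
  the complement of $K_{1}$. Applying it to the pairs $(xuy,xvy)$ with
  $(u,v) \in E$, we then see that $xuy \in K_{1}$ if and only if
  $xvy \in K_{1}$. Finally, \eqref{eq:anchor} says that
  $u_{0} \notin K_{1}$ and $v_{0} \in K_{1}$. So $K_{1}$ is a separator.
\end{proof}

\section{Systems with two processes}
\label{sec:two}

Fix a distribution $(\Sigma_{1},\Sigma_{2})$ and let
$\Sigma_{0} := \Sigma_{1} \cap \Sigma_{2}$. With only two processes,
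both of them see all the synchronizations, and this rules out the
construction of Section~\ref{sec:products}.

\subsection*{Synchronous products}
We use the standard approximations of bisimilarity. Any two states are
related by $\sim_{0}$. We have $p \sim_{k+1} q$ if each transition of
either state is matched by a transition of the other with the same label
and with targets related by $\sim_{k}$. These are equivalence relations,
and each is contained in the previous one. Over a finite alphabet,
$\sim_{k}$ has finitely many classes, and their number is computable.
Induction on $k$ shows that, for states of synchronous products,
\begin{equation}
  \label{eq:congruence}
  p_{1} \sim_{k} q_{1} \text{ and } p_{2} \sim_{k} q_{2}
  \quad \text{imply} \quad (p_{1},p_{2}) \sim_{k} (q_{1},q_{2})\,.
\end{equation}

\begin{lemma}
  \label{lem:local}
  Let $T$ be a specification with $n$ states. A system $P$ is bisimilar
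  to $T$ if and only if their initial states are related by $\sim_{n}$
  and each reachable state of $P$ is related by $\sim_{n+1}$ to a state
  of $T$.
\end{lemma}
\begin{proof}
  The condition is clearly necessary. For the converse, we show that the
  pairs $(p,s)$ with $p$ reachable and $p \sim_{n} s$ form a
  bisimulation. Given such a pair, choose $s'$ in $T$ with
  $p \sim_{n+1} s'$. Then $s \sim_{n} s'$. On the $n$ states of $T$ the
  relations $\sim_{n}$ and $\sim_{n+1}$ coincide, so $p \sim_{n+1} s$.
  Hence the transitions of $p$ and $s$ match, with targets related by
  $\sim_{n}$, and the successors of $p$ are reachable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twosync}]
  Let the product of $P_{1}$ and $P_{2}$ implement a specification with
  $n$ states. Call the $\sim_{n+1}$-class of a local state $p$ its
  \emph{type} $\tau(p)$. For $w \in \Sigma_{0}^{*}$, let $Y_{i}(w)$ be
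  the set of states of $P_{i}$ reachable by a word whose projection to
  $\Sigma_{0}$ is $w$. Two local words with the same projection to
  $\Sigma_{0}$ are the projections of a single word over $\Sigma$. So,
  by \eqref{eq:box}, every state in $Y_{1}(w) \times Y_{2}(w)$ is
  reachable in the product.

  The \emph{profile} of $w$ is the pair
  $\pi(w) := (\tau(Y_{1}(w)),\tau(Y_{2}(w)))$ of sets of types. For each
  profile $\pi = (\pi_{1},\pi_{2})$ that occurs, choose a word $w_{\pi}$
  having it. For each $\theta \in \pi_{i}$, choose a state
  $p_{i}(\pi,\theta) \in Y_{i}(w_{\pi})$ of type $\theta$.

  We define a system $P'_{i}$ whose states are the pairs $(\pi,\theta)$
  with $\theta \in \pi_{i}$. Its initial state is
  $(\pi(\eps),\tau(q^{0}_{i}))$. For each transition
  $p_{i}(\pi,\theta) \step{a} p'$ of $P_{i}$, it has a transition
  \begin{align*}
    (\pi,\theta) & \step{a}
    \begin{cases}
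      (\pi,\tau(p')) & \text{if $a$ is private to $i$,} \\
      (\pi(w_{\pi}a),\tau(p')) & \text{if $a \in \Sigma_{0}$.}
    \end{cases}
  \end{align*}
  The target is a state of $P'_{i}$, because $p' \in Y_{i}(w_{\pi})$ in
  the first case and $p' \in Y_{i}(w_{\pi}a)$ in the second. The number
  of states is computably bounded.

  We claim that $(\pi,\theta) \sim_{k} p$ whenever $k \leq n+1$ and
  $\tau(p) = \theta$. This is trivial for $k = 0$. Assume it for some
  $k \leq n$. The transitions of $(\pi,\theta)$ and of
  $p_{i}(\pi,\theta)$ match by construction, and their targets are
  related by $\sim_{k}$. So
  $(\pi,\theta) \sim_{k+1} p_{i}(\pi,\theta) \sim_{k+1} p$, which proves
  the claim.

  The two processes start with the same profile and update it in the
  same deterministic way. Hence each reachable state of the product of
  $P'_{1}$ and $P'_{2}$ has the form
  $((\pi,\theta_{1}),(\pi,\theta_{2}))$. By the claim and
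  \eqref{eq:congruence}, it is related by $\sim_{n+1}$ to
  $(p_{1}(\pi,\theta_{1}),p_{2}(\pi,\theta_{2}))$, which is a reachable
  state of the original product. For the same reason, the initial states
  of the two products are related by $\sim_{n+1}$. By
  Lemma~\ref{lem:local}, the new product implements the specification.
\end{proof}

\subsection*{Asynchronous automata}
Here we adapt the step-by-step construction with which Gabbay and
Shehtman \cite{GS98} axiomatized products of two frames.

\begin{proof}[Proof of Proposition~\ref{prop:twoasync}]
  We may assume that all the states of the specification $T$ are
  reachable and that no two of them are bisimilar. We show that $T$ has
  an implementation if and only if the following conditions hold, for
  all $a$ private to $1$ and all $b$ private to $2$:
  \begin{enumerate}
  \item[(i)] $s \step{ab} s'$ if and only if $s \step{ba} s'$,
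  \item[(ii)] if $s \step{a} s'$ and $s \step{b} s''$, then
    $s' \step{b} r$ and $s'' \step{a} r$ for some $r$.
  \end{enumerate}

  Both conditions hold in every asynchronous automaton. Given an
  implementation, send each reachable state to the state of $T$
  bisimilar to it. This map is surjective, and transitions can be pushed
  forward and lifted along it. So the conditions hold in $T$.

  Assume now (i) and (ii), and fix a state $s$ of $T$. We construct
  trees $U_{s}$ and $V_{s}$, with edges directed away from the roots and
  labelled by the private actions of $1$ and of $2$ respectively. We
  also construct a map $f_{s} : U_{s} \times V_{s} \to T$. At every
  stage the trees are finite, and $f_{s}$ sends each step along an edge
  of either tree to a transition with the same label. We begin with the
  two roots, whose pair is sent to $s$.

  Suppose that $f_{s}(u,v) \step{a} s'$, with $a$ private to $1$. Add an
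  edge $u \step{a} u'$ to a new node $u'$, and put $f_{s}(u',v) := s'$.
  Then extend $f_{s}(u',-)$ to the tree $V_{s}$, one edge at a time,
  moving away from $v$. Condition (ii) provides a suitable value when an
  edge is crossed forwards, and condition (i) provides one when it is
  crossed backwards. The private actions of $2$ are treated
  symmetrically. We arrange that each triple consisting of a pair
  $(u,v)$, a private action, and a matching transition of $f_{s}(u,v)$
  is eventually treated. In the limit, for every private action, $f_{s}$
  sends the successors of $(u,v)$ onto those of $f_{s}(u,v)$.

  Let $Q_{1}$ be the disjoint union of the $U_{s}$, and $Q_{2}$ that of
  the $V_{s}$. Private actions follow the edges of the trees. An action
  $c \in \Sigma_{0}$ takes $(u,v) \in U_{s} \times V_{s}$ to the pair of
  roots of $U_{s'}$ and $V_{s'}$ whenever $f_{s}(u,v) \step{c} s'$. The
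  automaton starts at the roots of the two trees built for the initial
  state of $T$. The union of the graphs of the $f_{s}$ is then a
  bisimulation between this automaton and $T$.
\end{proof}

The trees in this proof are in general infinite. Deciding whether finite
graphs can take their place is the case of two processes that we leave
open.

\end{document}
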